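\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sop}{\mathsf{S}}
\title{\boldmath Melonic ladder holography at all momenta and down to the unitarity bound with a single complex field in AdS$_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The zero-momentum ladder of a melonic CFT$_d$ was recently identified with the Robin propagator of a real free scalar in AdS$_{d+1}$, for constituent dimension $(d-1)/2<\Delta<d/2$. We remove the restriction to zero momentum and extend the range to $d/2-1<\Delta<d/2$. For $d\ge2$, the full ladder is the anomalous boundary propagator of one free complex scalar in an AdS$_{d+1}$ whose boundary is relative momentum space. The scalar has $m^2=\Delta(\Delta-d)$, chemical potential $d/2-\Delta$, and a charge-violating Robin coefficient whose square is the ladder coupling. At zero momentum and positive coupling it is ghost-free and has positive energy exactly below the ladder's instability threshold. In the added range no real scalar with positive norm can do this. The conformal group of the CFT acts on the bulk field and preserves the boundary condition, and the poles of the propagator give the OPE data. The correspondence now includes the long-range Amit--Roginsky model in $d=3,4,5$, the long-range quartic tensor model, and, through a real scalar, SYK at nonzero momentum.
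\end{abstract}

\section{Introduction}
\label{sec:intro}
Melonic CFTs can be solved at large $N$ because their four-point functions are geometric series of ladder diagrams~\cite{MS16,GKT17}. Each ladder exchanges an infinite tower of bilinear primaries, which the usual holographic dictionary assigns to as many bulk fields~\cite{GR17}. Thong~\cite{Thong26} found a much smaller description. Once the centre of a pair of points is integrated out, the ladder becomes the boundary propagator of one real scalar in AdS$_{d+1}$, with $m^2=\nu^2-d^2/4$ and a Robin boundary condition. Here $\nu=d-2\Delta$, and $\Delta$ is the dimension of the constituent field. We ask whether one free field can describe the unreduced ladder, and whether it can do so for every $\Delta<d/2$ above the unitarity bound.

There is an obstacle to each extension. The boundary cylinder of Ref.~\cite{Thong26} exists because the pair has zero total momentum, a condition which special conformal transformations do not preserve. The construction also needs $0<\nu<1$, whereas unitarity of the constituent allows $\nu$ to reach $2$. A $q$-fold melonic interaction has $\nu=d(1-2/q)$, so the only case with integer $d\ge2$ and $\nu<1$ is $(d,q)=(2,3)$. Raising the bulk mass does not help: for $\nu>1$, Neumann and Robin conditions are known to produce ghosts~\cite{AM11}.

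We overcome both obstacles by taking a square root of the Bethe--Salpeter operator in momentum space. The root and its adjoint are the boundary responses of a complex scalar and of its conjugate. The scalar has index $\nu/2$, so its window of alternative quantisation is precisely $d/2-1<\Delta<d/2$. A Robin condition which mixes the field with its conjugate multiplies the two responses and rebuilds the ladder. The resulting identity, eq.~\eqref{eq:main}, holds at every centre momentum with the same bulk metric, mass and Robin coefficient. Only the boundary conformal frame and a flat connection depend on the momentum.

We then find the exact condition for positive energy, show that the complex field cannot be replaced by a real one when $\nu>1$, and exhibit the conformal symmetry. We also extract the OPE data in general dimension; Ref.~\cite{Thong26} established their recovery for SYK and for one model in $d=2$. Our results concern the leading large-$N$ four-point function and are not a duality of interacting theories. The Hilbert-space statements refer to zero momentum, where the bulk problem is stationary.

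\section{The CFT pair and its momentum-space boundary}
\label{sec:pair}
Let $d\ge2$ and
\begin{equation}
0<s\equiv\frac d2-\Delta<1,\qquad \nu\equiv2s,\qquad a\equiv\frac d2-\nu .
\end{equation}
Normalise the dressed propagator to $G(p)=|p|^{-2s}$, and absorb all model-dependent factors into the coupling $g$. The ladder is
\begin{equation}
F_g\equiv(C^{-1}-gV)^{-1}=C+gCVC+\cdots,\qquad C\equiv G\otimes G,\qquad V\equiv|x_{12}|^{-2\nu}.
\label{eq:ladder}
\end{equation}
These operators commute with exchange of the two points. The singlet four-point function is twice the restriction of $F_g$ to symmetric pairs.

Write the momenta of the pair as $p_{1,2}=P/2\pm k$. The centre momentum $P$ is conserved, and $k$ is conjugate to $x\equiv x_{12}$. At fixed $P$, define
\begin{equation}
\ell(k)\equiv(|p_1||p_2|)^{1/2},\qquad D\equiv(-\nabla_k^2)^s=|x|^{\nu}.
\end{equation}
Then $C=\ell^{-4s}$ and $V=D^{-2}$ on $L^2(\dd^dk)$, and the ladder takes the form
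\begin{equation}
V^{1/2}F_gV^{1/2}=(H_P-g)^{-1},\qquad H_P\equiv\Sop^\dagger\Sop,\qquad \Sop\equiv\ell^{2s}D .
\label{eq:root}
\end{equation}
Appendix~\ref{app:A} specifies the domain of $\Sop$, for which $H_P$ is self-adjoint and nonnegative. For $a>0$ it also shows that the bottom of the spectrum is independent of $P$:
\begin{equation}
\inf\operatorname{spec}H_P=g_c\equiv4^\nu f(d/4)^2,\qquad f(u)\equiv\frac{\Gamma(u+s)}{\Gamma(u-s)} .
\label{eq:gc}
\end{equation}
The rung expansion of eq.~\eqref{eq:root} therefore converges in norm for $|g|<g_c$. For $a\le0$ the individual rungs diverge at short distance, and we take the resolvent~\eqref{eq:root} as the definition of the ladder. It exists for all $g\notin[0,\infty)$.

At $P=0$ we can separate variables. For a spherical harmonic of degree $J$, put $L\equiv J+d/2$ and
\begin{equation}
\rho_r(\omega)\equiv4^r\prod_\pm\frac{\Gamma[(L+r\pm\omega)/2]}{\Gamma[(L-r\pm\omega)/2]} .
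\label{eq:rho}
\end{equation}
On $|k|^{-d/2-\omega}Y_J$, with $\omega$ imaginary, $\Sop$ acts as $\rho_s(\omega+s)$ and $\Sop^\dagger$ as $\rho_s(\omega-s)$. The factors $\Gamma[(L\pm\omega)/2]$ cancel in their product, so $H_0$ acts as
\begin{equation}
\rho_s(\omega+s)\,\rho_s(\omega-s)=\rho_\nu(\omega).
\label{eq:factor}
\end{equation}
Thus $g/\rho_\nu$ is the familiar rung eigenvalue at exchanged dimension $h=d/2+\omega$~\cite{GKT17}. Reference~\cite{Thong26} reads $\rho_\nu$ as the response of a single scalar. The left side of eq.~\eqref{eq:factor} suggests instead a lighter scalar and its conjugate, with frequencies shifted in opposite directions.

To keep $P\ne0$, we give momentum space the metric and measure
\begin{equation}
\dd\hat s^2\equiv\frac{\dd k^2}{|p_1||p_2|},\qquad \dd\mu\equiv\ell^{-d}\,\dd^dk .
\label{eq:frame}
\end{equation}
Multiplication by $U\equiv\ell^{d/2}$ is unitary from $L^2(\dd^dk)$ to $L^2(\dd\mu)$. The metric~\eqref{eq:frame} is conformally flat, with two marked points $k=\pm P/2$. When they merge, it becomes the cylinder $\mathbb R\times S^{d-1}$.

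\section{Unreduced ladders as Robin propagators}
\label{sec:robin}
\subsection{Complex scalar in AdS$_{d+1}$ and the full ladder}
Take Euclidean AdS$_{d+1}$ with $\dd s^2=(\dd z^2+\dd k^2)/z^2$, and set
\begin{equation}
R\equiv\big[(p_1^2+z^2)(p_2^2+z^2)\big]^{1/4},\qquad \chi\equiv\log R,\qquad \zeta\equiv z/R .
\end{equation}
The defining function $\zeta$ induces the boundary metric~\eqref{eq:frame}. At $P=0$, $\chi$ is the global Euclidean time $\tau$ and $\zeta=\cos\theta$, with $\theta$ the global radial angle.

Consider a complex scalar with $m^2=\Delta(\Delta-d)=s^2-d^2/4$. As usual in Euclidean signature, $\Phi$ and $\bar\Phi$ are varied independently. Their boundary coefficients are defined by
\begin{equation}
\Phi\sim\zeta^{\Delta}A+\gamma_s\zeta^{d-\Delta}B,\qquad
\bar\Phi\sim\zeta^{\Delta}\bar A+\gamma_s\zeta^{d-\Delta}\bar B,\qquad
\gamma_r\equiv\frac{\Gamma(-r)}{4^r\Gamma(r)} .
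\end{equation}
With $\mathcal N\equiv-1/(2s\gamma_s)>0$, the action is
\begin{equation}
\begin{split}
I\equiv{}&\mathcal N\int\dd\mathrm{vol}\,\Big[(\nabla+s\nabla\chi)\bar\Phi\cdot(\nabla-s\nabla\chi)\Phi+m^2\bar\Phi\Phi\Big]
+\mathcal N\Delta\int_{z=\epsilon}\dd\Sigma\,\bar\Phi\Phi\\
&-\int\dd\mu\,\Big[\frac\kappa2\big(A^2+\bar A^2\big)+jA\Big],
\end{split}
\label{eq:action}
\end{equation}
where $\dd\Sigma$ is the induced volume on the cutoff surface. At $P=0$ the flat connection $s\,\dd\chi$ is a constant chemical potential $s$. As $\epsilon\to0$, the on-shell variation of the first line is $\int\dd\mu\,(B\,\delta\bar A+\bar B\,\delta A)$. The boundary conditions are therefore
\begin{equation}
B=\kappa\bar A,\qquad \bar B=\kappa A+j .
\label{eq:robin}
\end{equation}
We call $G_R\equiv\langle AA\rangle=\delta A/\delta j$ the anomalous boundary propagator. It is nonzero only because $\kappa$ breaks the $U(1)$ symmetry.

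To solve the bulk equations, write $\Phi=R^s\Psi$ and $\bar\Phi=R^{-s}\bar\Psi$. Both $\Psi$ and $\bar\Psi$ obey the Klein--Gordon equation, whose regular modes are $e^{-ik\cdot x}z^{d/2}K_s(z|x|)$. Expanding the Bessel function gives the standard relation~\cite{CS07}
\begin{equation}
\Psi\sim z^\Delta\alpha+\gamma_sz^{d-\Delta}\beta,\qquad \beta=D\alpha,
\label{eq:flat}
\end{equation}
and likewise $\bar\beta=D\bar\alpha$. Away from the marked points $R=\ell+O(z^2)$. Since $2s<2$, the change of frame does not mix the two fall-offs, and
\begin{equation}
A=U\alpha,\qquad B=U\ell^{2s}\beta,\qquad \bar A=U\ell^{-2s}\bar\alpha,\qquad \bar B=U\bar\beta .
\label{eq:dictionary}
\end{equation}
Regularity thus says
\begin{equation}
B=U\Sop U^{-1}A,\qquad \bar B=U\Sop^\dagger U^{-1}\bar A .
\label{eq:DtN}
\end{equation}
We call a regular solution admissible if $U^{-1}A$ and $U^{-1}\bar A$ lie in the domains of $\Sop$ and $\Sop^\dagger$. For $a>0$ this just means that the four coefficients are square integrable (appendix~\ref{app:A}).

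Now let $\kappa\neq0$ be any complex number for which $g=\kappa^2$ is outside the spectrum of $H_P$, and let $j\in L^2(\dd\mu)$. The first condition in eq.~\eqref{eq:robin} fixes $\bar A=\kappa^{-1}U\Sop U^{-1}A$. The second becomes
\begin{equation}
(\Sop^\dagger\Sop-\kappa^2)\,U^{-1}A=\kappa\,U^{-1}j .
\end{equation}
Hence there is exactly one admissible solution, and eq.~\eqref{eq:root} gives
\begin{equation}
\boxed{\;G_R=\kappa\,U\,\big(V^{1/2}F_gV^{1/2}\big)\,U^{-1},\qquad g=\kappa^2,\;}
\label{eq:main}
\end{equation}
for every $d\ge2$, every $d/2-1<\Delta<d/2$ and every $P$. Let $G_R(k,k';P)$ be the kernel with respect to $\dd\mu$, and let $X$ and $X'$ be the centres of the two pairs. In position space, eq.~\eqref{eq:main} is the distributional identity
\begin{equation}
F_g(x_1,x_2;x_3,x_4)=\frac{(|x_{12}||x_{34}|)^\nu}{\kappa}\int\frac{\dd^dP\,\dd^dk\,\dd^dk'}{(2\pi)^{2d}}\,
e^{iP\cdot(X-X')+ik\cdot x_{12}-ik'\cdot x_{34}}\,\frac{G_R(k,k';P)}{[\ell(k)\ell(k')]^{d/2}} .
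\end{equation}
No centre has been integrated out. For $a>0$ the equality holds order by order in $\kappa$: the diagram with $n$ rungs is a chain of $2n+2$ Neumann propagators joined by alternating $\bar A^2$ and $A^2$ vertices.

At $P=0$, eq.~\eqref{eq:factor} gives
\begin{equation}
\widehat G_R(\omega,J)=\frac{\kappa}{\rho_\nu(\omega)-g}.
\label{eq:Ghat}
\end{equation}
The Fourier transform from $k$ to $x$ sends $\omega$ to $-\omega$, up to a phase in each mode. Since eq.~\eqref{eq:Ghat} is even, $\kappa^{-1}G_R$ is also the kernel $(|x||y|)^aF^{(0)}_g(x,y)$ on the position-space cylinder, where $y=x_{34}$ and $F_g^{(0)}$ is the centre integral of $F_g$. This is the reduced ladder of Ref.~\cite{Thong26}, now for $0<\nu<2$.

\subsection{Positive energy on the cylinder}
\label{sec:energy}
Set $P=0$, take $\kappa$ real and continue $\tau=it$. Then $\bar\Phi=\Phi^*$, the kinetic term is $|(\partial_t-is)\Phi|^2$, and the action is real and local. Appendix~\ref{app:B} shows that the conserved energy in the harmonic $J$ is positive definite if and only if
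\begin{equation}
\boxed{\;a+J>0\quad\text{and}\quad|\kappa|<\kappa_J\equiv4^sf\big(\tfrac J2+\tfrac d4\big).\;}
\label{eq:stable}
\end{equation}
For $a>0$, $\kappa_J$ increases with $J$ and $\kappa_0^2=g_c$. The whole bulk theory then has a positive-norm Fock space and a stable vacuum exactly for $0\le g<g_c$. Its vacuum correlator $\langle AA\rangle$ is the decaying Green function~\eqref{eq:Ghat}. The bulk threshold is the coupling at which the lowest exchanged dimension reaches $d/2$ and the CFT becomes unstable~\cite{Ben21}.

A real field cannot achieve this for $\nu>1$. In a theory with positive norm and energy, a harmonic component of a Hermitian operator has Euclidean two-point function $\int\dd\varrho(\omega)\,e^{-\omega|\tau|}$, with $\varrho\ge0$. Suppose that this equals a nonzero multiple of the reduced ladder at $\tau\ne0$, with $g$ outside the spectrum. Stirling's formula gives $\rho_\nu(ip)\sim|p|^{2\nu}$. The ladder is therefore continuous in $\tau$ and decays, so $\varrho$ is finite, has no mass at zero, and
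\begin{equation}
\frac{\mathrm{const}\times p^2}{\rho_\nu(ip)-g}=\int\dd\varrho(\omega)\,\frac{2\omega p^2}{\omega^2+p^2}.
\end{equation}
As $p\to\infty$ the left side tends to zero, while the right side is positive and increasing. This contradiction excludes a real scalar with any mass, potential or stationary boundary condition. The anomalous propagator escapes it because $A$ is not Hermitian.

\subsection{Conformal symmetry}
\label{sec:symmetry}
Collect the bulk fields for all $P$, and Fourier transform $z^{-\Delta}\Psi$ and $z^{-\Delta}\bar\Psi$ in $p_1,p_2$. The resulting functions $\psi$ and $\bar\psi$ of $(x_1,x_2,z)$ are annihilated by
\begin{equation}
(z\partial_z)^2-2s\,z\partial_z-z^2x_{12}^2 .
\label{eq:bulkx}
\end{equation}
By eq.~\eqref{eq:dictionary}, the source-free boundary conditions read
\begin{equation}
\beta=\kappa\,C\bar\alpha,\qquad \bar\beta=\kappa\,\alpha .
\label{eq:flatbc}
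\end{equation}
For a conformal Killing vector $\xi$ of the CFT, put $\sigma\equiv\partial\cdot\xi/d$ and define
\begin{equation}
\mathcal L^{(\delta)}_\xi\equiv\sum_{i=1,2}\Big[\xi(x_i)\cdot\partial_i+\sigma(x_i)\big(\delta-\tfrac12z\partial_z\big)\Big].
\end{equation}
These operators represent $\mathfrak{so}(d+1,1)$. They commute with $z\partial_z$. They also commute with $z^2x_{12}^2$, because $\sum_i\xi(x_i)\cdot\partial_i\,x_{12}^2=[\sigma(x_1)+\sigma(x_2)]x_{12}^2$. Hence they preserve the bulk equation~\eqref{eq:bulkx}.

Assign $\delta=d/2$ to $\psi$ and $\delta=d/2+s$ to $\bar\psi$. At each of the two points, the coefficients $\alpha,\beta,\bar\alpha,\bar\beta$ then have weights $d/2,\ \Delta,\ d-\Delta,\ d/2$. Convolution with $G$ maps weight $d-\Delta$ to weight $\Delta$, so both conditions~\eqref{eq:flatbc} are covariant. The full conformal algebra of the melonic theory is therefore a symmetry for every $\kappa$. In the variables $(P,k,z)$ it acts by differential operators of order at most two. The special conformal generators contain $\partial_P$ and are not AdS isometries, so they cannot be seen within the $P=0$ problem.

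\subsection{Spectrum and OPE coefficients}
\label{sec:ope}
Let $a>0$, $\nu\ne1$ and $0<g<g_c$. Appendix~\ref{app:C} proves that the poles of eq.~\eqref{eq:Ghat} are real and simple. The positive ones give dimensions $h_{nJ}=d/2+\omega_{nJ}$, $n\geq0$, with twists
\begin{equation}
h_{0J}-J<2\Delta,\qquad |h_{nJ}-J-(d+2n-1)|<|1-\nu|\quad(n\ge1).
\label{eq:twists}
\end{equation}
For even $J$, the standard partial-wave expansion gives the squared OPE coefficients as minus the residues of $\mu_\Delta^d(h,J)/(1-g/\rho_\nu)$, where $\mu_\Delta^d$ is the generalised free measure~\cite[section~2]{BGHS19}. In our notation $\mu_\Delta^d=M/\rho_\nu$, with
\begin{equation}
M(h,J)\equiv\frac{4^\nu\,\Gamma(s)^2\,\Gamma(L)}{\Gamma(\Delta)^2\,J!}\,
\frac{\Gamma(h-1)\,\Gamma(d-h+J)\,\Gamma(\frac{h+J}2)^2}{\Gamma(h-\frac d2)\,\Gamma(h+J-1)\,\Gamma(\frac{d-h+J}2)^2}.
\end{equation}
Up to the overall singlet normalisation, the bulk residues therefore give
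\begin{equation}
c_{nJ}^2=-\frac{M(h_{nJ},J)}{\kappa}\operatorname*{Res}_{\omega=\omega_{nJ}}\widehat G_R(\omega,J)
=-\frac{M(h_{nJ},J)}{\rho_\nu'(\omega_{nJ})}.
\label{eq:ope}
\end{equation}
Positivity of the bulk energy controls these data at finite coupling. Within the stable range, all exchanged operators obey the unitarity bounds and have $c_{nJ}^2>0$ if and only if
\begin{equation}
g\le g_T\equiv4^\nu f(1)\,f(d/2+1)
\label{eq:gT}
\end{equation}
(appendix~\ref{app:C}). At $g_T$ the leading spin-two operator has dimension $d$. For $d\le4$ we have $s<d/4\le1$, and $f$ is increasing on $u>s$. Hence $g_c<g_T$, and every such stable ladder has unitary bilinear data.

\section{Examples}
\label{sec:examples}
We apply the correspondence to a cubic model, a quartic model and SYK.

\subsection{AR model and a complex scalar in AdS$_3$ to AdS$_6$}
The long-range Amit--Roginsky (AR) model~\cite{AR79,BD20} exists for $d<6$ and has $\Delta=d/3$. Its propagator is $\mathcal Z|p|^{-d/3}$ and its self-energy is $\lambda^2G^2/2$. Varying the self-energy gives $g=b\lambda^2\mathcal Z^3$, where $b\equiv\Gamma(d/3)/[2^{d/3}\pi^{d/2}\Gamma(d/6)]$ normalises the position-space propagator. The bulk data are
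\begin{equation}
s=a=\frac d6,\qquad m^2=-\frac{2d^2}9,\qquad \kappa=\lambda\sqrt{b\mathcal Z^3},\qquad
\kappa_0=2^{d/3}\,\frac{\Gamma(5d/12)}{\Gamma(d/12)} .
\end{equation}
For $|\kappa|<\kappa_0$, the models in $d=2,3,4,5$ all have a stable, ghost-free bulk description. In $d=2$ the threshold is $\lambda^2\mathcal Z^3=4\pi\Gamma(\frac13)\Gamma(\frac56)^2/[\Gamma(\frac23)\Gamma(\frac16)^2]$, which agrees with eq.~(4.7) of Ref.~\cite{Thong26}. The other three dimensions lie outside the range of that paper.

In $d=3$ the bulk field is a conformally coupled scalar in AdS$_4$, and $\widehat G_R=\kappa/[(J+\frac12)^2-\omega^2-\kappa^2]$. In $d=4,5$ we have $\nu>1$, so a real scalar is excluded. The inequality $g_c<g_T$ also holds in $d=5$ (appendix~\ref{app:C}). Thus the bilinear data in $d=2,4,5$ are unitary throughout the stable range, in agreement with the findings of Benedetti and Delporte~\cite{BD20}.

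\subsection{Quartic tensor model}
The long-range $O(N)^3$ model in $d=2,3$ has $\Delta=s=d/4$ and $a=0$. Comparing $g/\rho_\nu$ with the kernel eigenvalue of Ref.~\cite[section~3]{BGHS19} gives
\begin{equation}
m^2=-\frac{3d^2}{16},\qquad \kappa=\sqrt3\,2^{d/2}\,\Gamma(d/4)^2\,g_{\rm t},
\end{equation}
where $g_{\rm t}$ is the renormalised tetrahedral coupling of that reference. The stable fixed point has imaginary $g_{\rm t}$. Then $g<0$ and eq.~\eqref{eq:main} holds at all momenta. The Robin coefficient is imaginary, so the bulk action fails to be Hermitian just as the tensor action does.

For small real $g_{\rm t}$, the harmonics $J\ge2$ have positive energy. In the $J=0$ harmonic the chemical potential equals the lowest Neumann frequency, and any real $\kappa\neq0$ destabilises it. Indeed $\rho_\nu(ip)$ then runs from $0$ to $\infty$ and meets $g$. This reproduces the known complex dimension $d/2+ip$~\cite{BGHS19}.

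\subsection{SYK and an AdS$_2$ scalar at nonzero momentum}
\label{sec:syk}
For $\nu<1$, the frame~\eqref{eq:frame} also extends the real scalar of Ref.~\cite{Thong26} to all $P$. Take $m^2=\nu^2-d^2/4$, no connection, and $\Phi\sim\zeta^{d/2-\nu}A+\gamma_\nu\zeta^{d/2+\nu}B$. Allow a sign in the rails, $C=\varepsilon\,\ell^{-2\nu}$, with $\varepsilon=1$ for bosons in $d\ge2$ and $\varepsilon=\operatorname{sgn}(p_1p_2)$ for SYK. With the Robin condition $B=g\varepsilon A+j$, appendix~\ref{app:D} gives
\begin{equation}
\ell^{\nu}F_g\,\ell^{\nu}=\varepsilon+g\,\varepsilon\,U^{-1}G_RU\,\varepsilon .
\label{eq:real}
\end{equation}
For bosons this holds for all real $g<g_c$.

For SYK with $q>2$ we have $d=1$ and $\nu=1-2/q$, and the field is odd in $k$. Equation~\eqref{eq:real} holds for $0\le g<g_*$, where
\begin{equation}
g_*\equiv(q-1)\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}
\end{equation}
is the physical coupling. At $P=0$, $\varepsilon=-1$, and the ratio of the two fall-offs at $g_*$ is $-\gamma_\nu g_*=4^{-\nu}(q-1)$, the value found in Ref.~\cite{Thong26}. At $P\neq0$ the Robin coefficient has the opposite sign on the segment $|k|<|P|/2$. This attractive segment binds the discrete series $h=2,4,\ldots$, and the reparametrisation mode is a Robin zero mode at $g=g_*$. The divergence it causes is invisible in the reduced ladder.

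\section{Discussion}
\label{sec:discussion}
We have identified the full melonic ladder with a boundary propagator of one free complex scalar in AdS$_{d+1}$. The constituent dimension fixes the mass and chemical potential, the square root of the ladder coupling is the Robin coefficient, and the centre momentum selects a boundary frame.

\paragraph{Range of parameters.}
The Euclidean identity~\eqref{eq:main} needs only $0<\nu<2$ and $g\notin\operatorname{spec}H_P$. The Hamiltonian interpretation needs $P=0$, real $\kappa$ and eq.~\eqref{eq:stable}. We have not constructed a Hermitian bulk theory for $g<0$ and $\nu>1$. The endpoint $\nu=2$, where the constituent is a local free field, is not covered.

\paragraph{The real-scalar construction.}
The idea of describing a melonic ladder by one Robin field, together with the relation $\omega=h-d/2$, is due to Thong~\cite{Thong26}. The complex scalar has an additional tower of normal modes at $h=d+J+2n$. These frequencies do not depend on $\kappa$ and are not poles of $G_R$ (appendix~\ref{app:B}).

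\paragraph{Beyond the Neumann window.}
Earlier treatments of $\nu>1$ remove the ghosts with a UV cutoff~\cite{AFM11}, or realise higher fractional powers of the Laplacian by higher-order bulk equations~\cite{CY17}. Our equation is of second order and has no cutoff. Robin conditions as double-trace deformations go back to Ref.~\cite{Witten01}, and boundary conditions which break the $U(1)$ of a complex AdS scalar have been studied in Ref.~\cite{ADGKS26}.

\paragraph{Other constructions.}
Das, Ghosh, Jevicki and Suzuki reproduce the SYK bilocal propagator with a three-dimensional scalar in a potential~\cite{DGJS17}. Local extensions of a single long-range field~\cite{PRvRZ15} add a dimension to position space, whereas ours is added to the relative momentum of a pair. Conformal methods in momentum space have a long history for ladders, starting with the Wick--Cutkosky model~\cite{Cut54}. The operators $|k|^{2s}|x|^{2s}$ which appear at $P=0$ belong to the commuting family used by Isaev~\cite{Isaev03}.

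\paragraph{Extensions.}
With $\delta G=\beta$ and $\delta\Sigma=\kappa\bar\alpha$, eqs.~\eqref{eq:flat} and~\eqref{eq:flatbc} become $\delta G=C\,\delta\Sigma$ and $\delta\Sigma=gV\delta G$. These are the linearised Schwinger--Dyson equations. Their nonlinear terms would supply boundary vertices which couple different $P$. We have not used them to compute the cubic couplings of Ref.~\cite{GR17}, and we do not know whether they have a local bulk form.

\appendix
\section{Operator domains and the threshold}
\label{app:A}
\paragraph{Nonzero momentum.}
Let the domain of $\Sop$ consist of the $\alpha\in L^2$ for which $D\alpha=\ell^{-2s}B$ as distributions, for some $B\in L^2$, and set $\Sop\alpha=B$. Since $2s<d$, the function $\ell^{-2s}$ is locally square integrable. The defining relation therefore survives $L^2$ limits, and $\Sop$ is closed. For a Schwartz function, $D\alpha$ is smooth and $O(|k|^{-d-2s})$, so the domain contains the Schwartz space. By von Neumann's theorem, $\Sop^\dagger\Sop$ is self-adjoint and nonnegative. Testing against Schwartz functions shows that $\Sop^\dagger$ acts as $D\ell^{2s}$.

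A regular bulk solution means the Poisson extension of its leading coefficient. The Poisson kernel decays as $|k|^{-d-2s}$, so the extension exists both for $\alpha\in L^2$ and for $\bar\alpha\in\ell^{2s}L^2$.

\paragraph{Zero momentum.}
For $-J-2s<\operatorname{Re}c<d+J$, the Fourier transform of a homogeneous function gives
\begin{equation}
D\,|k|^{-c}Y_J=4^s\,\frac{\Gamma(\frac{c+J}2+s)\,\Gamma(\frac{d-c+J}2)}{\Gamma(\frac{c+J}2)\,\Gamma(\frac{d-c+J}2-s)}\,|k|^{-c-2s}Y_J .
\end{equation}
At $c=d/2+\omega$ the prefactor is $\rho_s(\omega+s)$. We define $\Sop$ at $P=0$ as this multiplier on its maximal domain. Since $\rho_s$ is even and real on the real axis, the adjoint multiplier for imaginary $\omega$ is $\rho_s(\omega-s)$.

\paragraph{Threshold.}
For $a>0$, that is $4s<d$, Herbst's inequality~\cite{Herbst77} states that
\begin{equation}
\int\dd^dk\,\frac{|u|^2}{|k|^{4s}}\le\frac1{g_c}\,\|Du\|^2,\qquad u\in C_c^\infty(\mathbb R^d),
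\label{eq:herbst}
\end{equation}
with the sharp constant~\eqref{eq:gc}. Now $\ell^{-4s}\le\frac12(|p_1|^{-4s}+|p_2|^{-4s})$, and $D$ commutes with translations of $k$. Applying eq.~\eqref{eq:herbst} about each marked point gives $\int\ell^{-4s}|u|^2\le g_c^{-1}\|Du\|^2$.

The constant remains sharp. The ratio of the two sides for $u(\eta k)$ at momentum $P$ equals the ratio for $u(k)$ at momentum $\eta P$. By Fatou's lemma, its lower limit as $\eta\to0$ is at least the ratio at $P=0$. Hence $T\equiv D^{-1}\ell^{-2s}$ is bounded, with $\|T\|^2=1/g_c$. Since $\Sop=T^{-1}$ and $H_P^{-1}=TT^\dagger$, eq.~\eqref{eq:gc} follows.

Finally, suppose that $a>0$ and that $\ell^{-2s}\bar\alpha$ and $\bar\beta=D\bar\alpha$ are in $L^2$. Then $\bar\alpha-D^{-1}\bar\beta$ is a polynomial whose product with $\ell^{-2s}$ is in $L^2$. It must vanish, because $4s<d$. Thus $\ell^{-2s}\bar\alpha=T^\dagger\bar\beta$ lies in the domain of $\Sop^\dagger$, and square integrability implies admissibility.

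\section{The complex Robin scalar}
\label{app:B}
\paragraph{Radial response.}
In global coordinates, the neutral solution of frequency $\omega$ which is regular at the centre has boundary coefficients~\cite{IW04}
\begin{equation}
A\propto\prod_\pm\Gamma\Big(\frac{L+s\pm\omega}2\Big)^{-1},\qquad
B\propto4^s\prod_\pm\Gamma\Big(\frac{L-s\pm\omega}2\Big)^{-1},
\label{eq:entire}
\end{equation}
with a common constant. Thus $B/A=\rho_s(\omega)$. The chemical potential replaces $\omega$ by $\omega+s$ for $\Phi$ and by $\omega-s$ for $\bar\Phi$, in agreement with eq.~\eqref{eq:DtN}.

For $0<s<1$, the Neumann condition $B=0$ defines a self-adjoint radial operator with frequencies $\Omega_n=\Delta+J+2n$~\cite{IW04}. Let $e_n$ be its real modes, orthonormal with weight $\mathcal N\tan^{d-1}\theta$, and let $A_n$ be their boundary values. The mode expansion of the Neumann boundary propagator is
\begin{equation}
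\frac1{\rho_s(\omega)}=\sum_{n\ge0}\frac{A_n^2}{\Omega_n^2-\omega^2}.
\label{eq:neumann}
\end{equation}
In particular, $\rho_s'(\omega)<0$ for $\omega>0$ away from its poles.

\paragraph{Energy.}
For a real harmonic $Y_J$, expand $\Phi=2^{-1/2}\sum_n(u_n+iv_n)e_nY_J$ with real $u_n,v_n$. Write $A_u\equiv\sum_nA_nu_n$ and $A_v\equiv\sum_nA_nv_n$. The Lorentzian Lagrangian is
\begin{equation}
\frac12\sum_n\Big[(\dot u_n+sv_n)^2+(\dot v_n-su_n)^2-\Omega_n^2(u_n^2+v_n^2)\Big]+\frac\kappa2\big(A_u^2-A_v^2\big),
\end{equation}
and its conserved energy is
\begin{equation}
E=\frac12\sum_n\Big[\dot u_n^2+\dot v_n^2+(\Omega_n^2-s^2)(u_n^2+v_n^2)\Big]-\frac\kappa2\big(A_u^2-A_v^2\big).
\end{equation}
Note that $\Omega_0>0$ and $\Omega_0-s=a+J$. If $a+J\le0$, then $E\le0$ for data with only $u_0$, or with only $v_0$, nonzero. If $a+J>0$, the Cauchy--Schwarz inequality and eq.~\eqref{eq:neumann} give
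\begin{equation}
A_u^2\le\frac1{\rho_s(s)}\sum_n(\Omega_n^2-s^2)u_n^2,\qquad \rho_s(s)=4^sf(L/2)=\kappa_J ,
\end{equation}
and the same for $v$. Equality holds for $u_n\propto A_n/(\Omega_n^2-s^2)$. This proves eq.~\eqref{eq:stable}. In that range $E$ is equivalent to the Neumann energy norm. The quadratic theory can then be quantised with positive norms and positive frequencies in the usual way.

\paragraph{Normal modes.}
A mode has the form $\Phi=e^{-i\omega t}\phi_+Y_J+(e^{-i\omega t}\phi_-Y_J)^*$, where $\phi_\pm$ are regular radial solutions of frequency $\omega\pm s$. The boundary conditions are $B_\pm=\kappa A_\mp$. By eq.~\eqref{eq:entire}, their determinant is
\begin{equation}
\frac{\rho_\nu(\omega)-g}{\prod_\pm\Gamma[(L\pm\omega)/2]\,\Gamma[(L+\nu\pm\omega)/2]} .
\end{equation}
For $\nu\neq1$, its zeros are the roots of $\rho_\nu=g$ and the fixed tower $\pm\omega=L+2n$. For $\nu=1$, $\rho_\nu$ is a polynomial and there is a second fixed tower $\pm\omega=L+1+2n$. A nonreal zero would give a finite-energy solution which grows exponentially in one time direction. Under the conditions~\eqref{eq:stable}, conservation of $E$ forbids this, so all roots of $\rho_\nu=g$ are real.

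\section{Roots and residues}
\label{app:C}
Assume $a>0$, $\nu\neq1$ and $0<g<g_c$. By appendix~\ref{app:B} and evenness, we need only consider real $\omega\ge0$. Put $y\equiv\omega-L=h-J-d$, so that
\begin{equation}
\rho_\nu=4^\nu f(L+y/2)\,f(-y/2).
\end{equation}
On $u>s$, the function $f$ is positive, increasing and strictly log-concave, because the digamma function is increasing and strictly concave.

\paragraph{Leading twist.}
On $-L\le y\le-\nu$, log-concavity shows that $\rho_\nu$ decreases from $\kappa_J^2>g$ to zero, with negative derivative in the interior. There is exactly one root $y_0$ in this interval. For $-\nu<y\le0$, $\rho_\nu$ is negative.

\paragraph{Higher twists.}
Let $2n-2<y<2n$ with $n\ge1$. The signs of $\rho_s(\omega+s)$ and $\rho_s(\omega-s)$ are those of $\Gamma(-y/2)/\Gamma(-y/2-s)$ and $\Gamma(s-y/2)/\Gamma(-y/2)$. The first is positive exactly for $y<2n-\nu$, and the second exactly for $y>2n-2+\nu$. At $y=2n$, $\rho_\nu$ is negative. By eq.~\eqref{eq:factor}, $\rho_\nu$ is therefore positive only between its zero at $y=2n-\nu$ and its pole at $y=2n-2+\nu$.

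On this interval both factors have the sign of $1-\nu$. Both are decreasing, by eq.~\eqref{eq:neumann} and $\omega>L>s$. Hence $\rho_\nu'$ has the sign of $\nu-1$, and the interval contains exactly one root $y_n$, which is simple. This proves eq.~\eqref{eq:twists}.

\paragraph{Unitarity.}
All roots have $h>d/2$, so the scalar bound holds. For $J\ge2$ the bound $h-J\ge d-2$ can fail only at $n=0$. It holds there exactly when $g$ is at most the value of $\rho_\nu$ at $y=-2$, which is $4^\nu f(L-1)f(1)$. This value is smallest at $J=2$, where it equals $g_T$. So eq.~\eqref{eq:gT} is necessary, and is sufficient for the unitarity bounds.

It remains to show that it implies $c_{nJ}^2>0$. The sign of $M$ is that of $\Gamma(-y)$. For $n=0$, $M>0$ and $\rho_\nu'<0$, as required by eq.~\eqref{eq:ope}. For $n\ge1$, the reflection formula gives $f(\frac12-n)=f(\frac12+n)$. At the midpoint $y=2n-1$ of the interval we therefore have
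\begin{equation}
\rho_\nu=4^\nu f\big(L+n-\tfrac12\big)f\big(n+\tfrac12\big)\ge4^\nu f\big(\tfrac{d+1}2\big)f\big(\tfrac32\big)>g_T\geq g ,
\end{equation}
where the strict inequality is log-concavity. The root thus lies between the midpoint and the zero $2n-\nu$. If $\nu<1$, then $2n-1<y_n<2n$, so $\Gamma(-y_n)>0$ and $\rho_\nu'<0$. If $\nu>1$, then $2n-2<y_n<2n-1$, so $\Gamma(-y_n)<0$ and $\rho_\nu'>0$. In both cases $c_{nJ}^2>0$.

\paragraph{AR model in $d=5$.}
Here $s=5/6$, and $g_c<g_T$ means $f(\frac54)^2<f(1)f(\frac72)$. The function $f(u)/(u-s)=\Gamma(u+s)/\Gamma(u+1-s)$ is increasing, and grows by a factor $11/7$ between $u=1$ and $u=2$. Hence $f(\frac54)/f(1)<\frac52\cdot\frac{11}7<4$. On the other hand, $f(\frac72)/f(1)>f(3)/f(1)=11\cdot\frac{17}7>16$.

\section{The real scalar and SYK}
\label{app:D}
\paragraph{Resummation.}
For the real scalar, eq.~\eqref{eq:flat} holds with $s$ replaced by $\nu$, so $\alpha=V\beta$. In the frame~\eqref{eq:frame}, $A=U\ell^{-\nu}\alpha$ and $B=U\ell^\nu\beta$. Hence $A=U\mathcal KU^{-1}B$, where $\mathcal K\equiv\ell^{-\nu}V\ell^{-\nu}=T^\dagger T$. The Robin condition gives $U^{-1}G_RU=(1-g\mathcal K\varepsilon)^{-1}\mathcal K$. On the CFT side, eq.~\eqref{eq:ladder} gives
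\begin{equation}
\ell^\nu F_g\ell^\nu=\varepsilon+g\,\varepsilon\mathcal K\varepsilon+g^2\varepsilon\mathcal K\varepsilon\mathcal K\varepsilon+\cdots .
\end{equation}
Summing the series and continuing in $g$ proves eq.~\eqref{eq:real}, provided that $T$ is bounded and $1-g\mathcal K\varepsilon$ is invertible. For bosons in $d\ge2$, $\nu<1$ implies $a>0$, and both facts follow from appendix~\ref{app:A}.

\paragraph{Boundedness in $d=1$.}
Let $u=D^{-1}\varphi$, with $\varphi\in L^2$ odd. We must bound $\int\ell^{-2\nu}|u|^2$ by a multiple of $\|\varphi\|^2$. At $P=0$ this holds because $1/\rho_\nu(ip)$ is bounded for $L=3/2>\nu$. For $P\neq0$, the same estimate controls the region $|k|>|P|$, where $\ell\ge|k|/2$.

In the region $|k|\le|P|$, $\ell^{-2\nu}$ is bounded by a multiple of $|p_1|^{-\nu}+|p_2|^{-\nu}$. Split $u$ into its Fourier components with $|x|>1$ and $|x|<1$. The first part is bounded in the Sobolev space $H^{\nu/2}$, and Herbst's inequality of order $\nu/2<1/2$ applies to it. The second part is bounded pointwise on this region, because $\sin(kx)|x|^{-\nu}$ is square integrable on $|x|<1$. Since $|p_i|^{-\nu}$ is locally integrable, the bound follows.

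\paragraph{SYK normalisation and zero mode.}
In the conventions of Ref.~\cite{MS16}, $G_c(t)=b\operatorname{sgn}(t)|t|^{-2\Delta}$, with $\Delta=1/q$ and $\pi J_{\rm SYK}^2b^q=(\frac12-\Delta)\tan\pi\Delta$. Its Fourier transform is $2ib\,\Gamma(\nu)\cos(\pi\Delta)\operatorname{sgn}(p)|p|^{-\nu}$. The kernel $-(q-1)J_{\rm SYK}^2\,G_c(t_{13})G_c(t_{24})G_c(t_{34})^{q-2}$ is therefore
\begin{equation}
\frac{(q-1)\,\nu\,\Gamma(\nu)^2\sin\pi\nu}{\pi}\,\varepsilon\,\ell^{-2\nu}V=g_*\,CV .
\end{equation}
Its symmetrised form is $g_*T\varepsilon T^\dagger$. At $P\ne0$, its spectrum on antisymmetric pairs consists of a negative continuum and discrete eigenvalues labelled by $h=2,4,\ldots$. The largest eigenvalue equals one and occurs at $h=2$~\cite{MS16,PR16}. The bounded operators $\mathcal K\varepsilon$ and $T\varepsilon T^\dagger$ have the same nonzero spectrum, so $1-g\mathcal K\varepsilon$ is invertible for $0\le g<g_*$. If $\varphi$ is the $h=2$ eigenfunction, then $B=U\varepsilon T^\dagger\varphi$ solves the source-free Robin problem at $g=g_*$.

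\begin{thebibliography}{99}
\bibitem{MS16} J.~Maldacena and D.~Stanford, \emph{Remarks on the Sachdev--Ye--Kitaev model}, arXiv:1604.07818.
\bibitem{GKT17} S.~Giombi, I.~R.~Klebanov and G.~Tarnopolsky, \emph{Bosonic tensor models at large $N$ and small $\epsilon$}, arXiv:1707.03866.
\bibitem{GR17} D.~J.~Gross and V.~Rosenhaus, \emph{The bulk dual of SYK: cubic couplings}, arXiv:1702.08016.
\bibitem{Thong26} K.~H.~Thong, \emph{Melonic ladder holography with a single free bulk field in AdS$_{d+1}$}, arXiv:2610.31989.
\bibitem{AM11} T.~Andrade and D.~Marolf, \emph{AdS/CFT beyond the unitarity bound}, arXiv:1105.6337.
\bibitem{CS07} L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Commun.\ Partial Differ.\ Equ.\ \textbf{32} (2007) 1245.
\bibitem{Ben21} D.~Benedetti, \emph{Instability of complex CFTs with operators in the principal series}, arXiv:2103.01813.
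\bibitem{BGHS19} D.~Benedetti, R.~Gurau, S.~Harribey and K.~Suzuki, \emph{Hints of unitarity at large $N$ in the $O(N)^3$ tensor field theory}, arXiv:1909.07767.
\bibitem{AR79} D.~J.~Amit and D.~V.~I.~Roginsky, \emph{Exactly soluble limit of $\phi^3$ field theory with internal Potts symmetry}, J.\ Phys.\ A \textbf{12} (1979) 689.
\bibitem{BD20} D.~Benedetti and N.~Delporte, \emph{Remarks on a melonic field theory with cubic interaction}, arXiv:2012.12238.
\bibitem{AFM11} T.~Andrade, T.~Faulkner and D.~Marolf, \emph{Banishing AdS ghosts with a UV cutoff}, arXiv:1112.3085.
\bibitem{CY17} S.-Y.~A.~Chang and R.~A.~Yang, \emph{On a class of non-local operators in conformal geometry}, Chin.\ Ann.\ Math.\ B \textbf{38} (2017) 215.
\bibitem{Witten01} E.~Witten, \emph{Multi-trace operators, boundary conditions, and AdS/CFT correspondence}, hep-th/0112258.
\bibitem{ADGKS26} Ankur, L.~Di~Pietro, V.~Gorbenko, S.~Komatsu and V.~Sacchi, \emph{Dressing and screening in anti-de Sitter}, arXiv:2601.04321.
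\bibitem{DGJS17} S.~R.~Das, A.~Ghosh, A.~Jevicki and K.~Suzuki, \emph{Three dimensional view of arbitrary $q$ SYK models}, arXiv:1711.09839.
\bibitem{PRvRZ15} M.~F.~Paulos, S.~Rychkov, B.~C.~van~Rees and B.~Zan, \emph{Conformal invariance in the long-range Ising model}, arXiv:1509.00008.
\bibitem{Cut54} R.~E.~Cutkosky, \emph{Solutions of a Bethe--Salpeter equation}, Phys.\ Rev.\ \textbf{96} (1954) 1135.
\bibitem{Isaev03} A.~P.~Isaev, \emph{Multi-loop Feynman integrals and conformal quantum mechanics}, hep-th/0303056.
\bibitem{Herbst77} I.~W.~Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Commun.\ Math.\ Phys.\ \textbf{53} (1977) 285; see also D.~Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J.\ Funct.\ Anal.\ \textbf{168} (1999) 121.
\bibitem{IW04} A.~Ishibashi and R.~M.~Wald, \emph{Dynamics in non-globally-hyperbolic static spacetimes III: anti-de Sitter spacetime}, hep-th/0402184.
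\bibitem{PR16} J.~Polchinski and V.~Rosenhaus, \emph{The spectrum in the Sachdev--Ye--Kitaev model}, arXiv:1601.06768.
\end{thebibliography}
\end{document}
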